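\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eunn}{\mathbb{E}^{n}_{\nu}}
\newcommand{\bp}[1]{\langle #1\rangle}
\newcommand{\spa}[1]{\operatorname{span}\{#1\}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title{Concircular Tensors in pseudo-Euclidean Space:\\
A Short Proof of the Canonical Form Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Rajaratnam and McLenaghan on canonical
forms of concircular tensors in pseudo-Euclidean space, for every dimension and
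signature. Specifically, we show that a tensor of index $k$, with parameter
matrix $A$ and axial vector $w$, satisfies $A^kw=0$ for exactly one choice of
origin. This follows from one telescoping identity, and it gives both the
existence and the uniqueness of the canonical forms. We also obtain a closed
formula for this origin, and show that degenerate null axial tensors fail to be
orthogonal in every signature.
\end{abstract}

\section{Introduction}

Rajaratnam and McLenaghan proved in \cite{RM14b} that the concircular tensors of
pseudo-Euclidean space $\eunn$ fall into five classes, and that every
non-degenerate one can be brought to a canonical form by a translation and a
rescaling. This theorem is the basis of their treatment of the Hamilton--Jacobi
equation in flat space, where it is needed in order to:
\begin{enumerate}
\item list the isometrically inequivalent orthogonal separable coordinates;
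\item express Cartesian coordinates in terms of separable ones;
\item run the separation algorithm of \cite{RM14a} on a given potential.
\end{enumerate}
In this article we give a simpler proof of the theorem and of the accompanying
criterion for isometric equivalence.

The role of concircular tensors in separation of variables was developed by
Benenti and Crampin \cite{Ben05,Cra03}. For a positive definite metric, the
classification is traced in \cite{RM14b} to \cite{Lun03,WR03}. For an arbitrary
signature, the only proof we know is that of \cite[Section~3]{RM14b}, which also
appears in the thesis \cite[Section~9.2]{Raj14}. The review \cite{RMV16} and the
study \cite{VM18} of three dimensional Minkowski space quote the result.
Bolsinov, Konyaev and Matveev \cite{BKM22} have since described all orthogonal
separable coordinates in constant curvature. Their classification concerns
coordinate systems, whereas the theorem considered here also covers tensors
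which are nowhere diagonalizable.

The proof in \cite{RM14b} embeds $\eunn$ in the light cone of
$\mathbb{E}^{n+2}_{\nu+1}$, so that isometries become linear. (The same
linearization is used for skew-adjoint operators in \cite{CK06}.) A concircular
tensor is represented by an ambient operator, which is determined only up to a
projection. The new origin is then constructed by a quadratic recursion for
scalars followed by a second recursion for vectors. Further arguments show that
this construction has the required properties and is independent of the
representing operator.

Our proof takes place in $\eunn$ itself and needs neither the embedding nor the
recursions. It rests on the observation that the vector $A^kw$ depends on the
origin in a triangular way, with non-zero constants on the diagonal. It
therefore vanishes for exactly one origin, and at that origin the canonical form
can be read off. The whole argument consists of Lemma~\ref{lem:main},
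Proposition~\ref{prop:origin} and the short deduction which follows them.

We take from \cite{RM14b} the statements, the invariants, and the idea that the
axial vector should generate a Jordan cycle. Equation~\eqref{eq:tele} and
Lemma~\ref{lem:main}(a) have ambient counterparts in the first lemma of
\cite[Section~3.3]{RM14b}; the saving comes from parts (b) and (c). Expanding
powers of a low rank perturbation along a Krylov flag is a familiar device in
linear algebra (see, for example, \cite{BKS18}), as is the removal of an error
term one level of a filtration at a time.

\section{Preliminaries and Summary}

\subsection{Notations and Conventions}

We write $\eunn$ for a real vector space of dimension $n\ge2$ with a
non-degenerate symmetric bilinear form $\bp{\cdot,\cdot}$ having $\nu$ negative
squares. Its isometries are the compositions of translations and linear
isometries. Symmetric $2$-tensors are regarded as self-adjoint operators, so the
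metric $G$ is the identity $I$, and $x\otimes y^\flat$ is the operator
$z\mapsto\bp{y,z}x$. The value of a tensor field $L$ at a point $p$ is $L_p$, and
$r$ is the position vector field, $r_p=p$.

A sequence $e_1,\dots,e_k$ is \emph{skew-normal} of sign $\varepsilon=\pm1$ if
$\bp{e_i,e_j}$ equals $\varepsilon$ when $i+j=k+1$ and equals $0$ otherwise.

\subsection{Concircular tensors}

A symmetric $2$-tensor field $L$ is a \emph{concircular tensor} (CT) if there is
a vector field $C$ such that $\nabla_xL$ is the symmetric product of $C$ and $x$
for all $x$. The CTs of $\eunn$ are exactly the fields \cite{Ben05}
\begin{equation}\label{eq:CT}
L=A+m\,r\otimes r^\flat+w\otimes r^\flat+r\otimes w^\flat ,
\end{equation}
where $A$ is a constant self-adjoint operator (the \emph{parameter matrix}), $w$
is a constant vector (the \emph{axial vector}) and $m\in\R$. The theorems below
are statements about the fields \eqref{eq:CT}, so this formula may be taken as
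the definition. Once an origin is fixed, $L$ determines $(A,w,m)$, since $A=L_0$
and $\tr L_p=\tr A+2\bp{w,p}+m\bp{p,p}$.

Two CTs $L$ and $L'$ are \emph{geometrically equivalent} if $L'=aT_*L+bG$ for an
isometry $T$ and real numbers $a\neq0$ and $b$. A \emph{geometric invariant} is
a quantity preserved by this relation.

\begin{definition}[\cite{RM14b}]
Put $\omega_0=m$ and $\omega_j=\bp{w,A^{j-1}w}$ for $j\ge1$. We call $L$
\emph{degenerate} if every $\omega_j$ vanishes. Otherwise $L$ is
\emph{non-degenerate}, and its \emph{index} is the least $k$ with
$\omega_k\ne0$. Its \emph{sign} is then $\varepsilon=1$ for even $k$ and
$\varepsilon=\sgn\omega_k$ for odd $k$.
\end{definition}

Since $A$ is self-adjoint,
\begin{equation}\label{eq:gram}
\bp{A^iw,A^jw}=\omega_{i+j+1}\qquad(i,j\ge0).
\end{equation}

\subsection{Summary of Results}

The main result is the following theorem from \cite[Section~2.4]{RM14b}.

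\begin{theorem}[Canonical forms]\label{thm:main}
Let $\tilde L$ be a CT in $\eunn$ with data $(\tilde A,w,m)$. Non-degeneracy, the
index $k$ and the sign $\varepsilon$ are geometric invariants. For a suitable
origin and a suitable real $a\ne0$, the tensor $L=a\tilde L$ is of one of the
following types, and only one type is possible for a given $\tilde L$.
\begin{description}
\item[Central] ($k=0$). Here $L=A+r\otimes r^\flat$.
\item[Non-null axial] ($k=1$). For some $e_1\in\spa{w}$,
\[
L=A+e_1\otimes r^\flat+r\otimes e_1^\flat,\qquad
Ae_1=0,\qquad\bp{e_1,e_1}=\varepsilon .
\]
\item[Null axial] ($k\ge2$). For some skew-normal sequence $e_1,\dots,e_k$ of
sign $\varepsilon$ with $e_1\in\spa{w}$,
\[
L=A+e_1\otimes r^\flat+r\otimes e_1^\flat,\qquad
Ae_i=e_{i+1}\ \ (i<k),\qquad Ae_k=0 .
\]
\item[Cartesian] (degenerate, $w=0$). Here $L=\tilde A$.
\item[Degenerate null axial] (degenerate, $w\ne0$).
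\end{description}
\end{theorem}

\begin{remark}
As in \cite{RM14b}, no normal form is asserted for the last class; see however
Proposition~\ref{prop:degen}. The span of a skew-normal sequence of length $k$
has at least $\lfloor k/2\rfloor$ negative squares, and it has two if $k=3$ and
$\varepsilon=-1$. Hence $k\le1$ in Euclidean space, while in Minkowski space
$k\le3$, with $\varepsilon=1$ if $k=3$.
\end{remark}

We will show that a CT of index $k$ has exactly one origin for which $A^kw=0$,
and we call it the \emph{canonical origin}. At this origin the subspace
$D=\spa{w,\dots,A^{k-1}w}$, which is zero if $k=0$, is non-degenerate and
$A$-invariant. The same is then true of $D^\perp$, and we put
$A_c=A|_{D^\perp}$. The uniqueness theorem of \cite[Section~3.4]{RM14b} reads as
follows, where primes denote the objects attached to $L'$.

\begin{theorem}[Isometric equivalence]\label{thm:equiv}
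Let $L$ and $L'$ be CTs in $\eunn$, where $L$ has index $k$. Then $L'=T_*L$ for
some isometry $T$ if and only if $L'$ has index $k$, $\omega_k'=\omega_k$, and
$A_c'=QA_cQ^{-1}$ for some linear isometry $Q:D^\perp\to D'^\perp$.
\end{theorem}

In \cite{RM14b} the last condition is expressed by saying that $A_c$ and $A_c'$
have the same metric-Jordan canonical form. The theory of that form is not used
below.

\section{Canonical forms for Concircular tensors in pseudo-Euclidean space}

\subsection{Change of origin}

Substituting $r+v$ for $r$ in \eqref{eq:CT} shows that moving the origin to the
point $v$ changes the data by
\begin{equation}\label{eq:move}
(A,\,w,\,m)\longmapsto(L_v,\;w+mv,\;m).
\end{equation}
When $m=0$, only $A$ changes. We follow this change along the subspaces
\[
D_0=\{0\},\qquad D_j=\spa{w,Aw,\dots,A^{j-1}w}.
\]

\begin{lemma}\label{lem:main}
Suppose $L$ has index $k\ge1$. Let $v\in\eunn$ and
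$B=L_v=A+w\otimes v^\flat+v\otimes w^\flat$.
\begin{enumerate}
\item[(a)] Replacing $A$ by $B$ leaves $D_0,\dots,D_k$ and
$\omega_0,\dots,\omega_k$ unchanged.
\item[(b)] $B^kw\equiv A^kw+\omega_kv \pmod{D_k}$.
\item[(c)] If $v\in D_j$ with $1\le j\le k$, then
$B^kw\equiv A^kw+2\omega_kv\pmod{D_{j-1}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(B-A)A^lw=\bp{v,A^lw}w+\omega_{l+1}v$ for $l\ge0$. Apply the telescoping
sum $B^j-A^j=\sum_{i=0}^{j-1}B^i(B-A)A^{j-1-i}$ to $w$. Since
$\omega_0=\dots=\omega_{k-1}=0$, we obtain
\begin{equation}\label{eq:tele}
B^jw-A^jw=\omega_jv+\sum_{i=0}^{j-1}\bp{v,A^{j-1-i}w}\,B^iw
\qquad(0\le j\le k).
\end{equation}

For $j<k$ the term $\omega_jv$ vanishes, so the sequences $(A^jw)_{j<k}$ and
$(B^jw)_{j<k}$ are related by a triangular matrix with unit diagonal. Thus they
define the same subspaces $D_0,\dots,D_k$, and $B^jw\equiv A^jw\pmod{D_j}$ for
$j<k$. As $w$ is orthogonal to $D_{k-1}$, this gives $\bp{w,B^jw}=\bp{w,A^jw}$
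for $j<k$, which proves (a).

Now take \eqref{eq:tele} with exponent $k$. The sum on the right lies in $D_k$,
which proves (b).

For (c), write $v\equiv sA^{j-1}w\pmod{D_{j-1}}$ with $s\in\R$. By
\eqref{eq:gram}, the product $\bp{A^lw,A^{k-1-i}w}$ is $0$ for $l<i$ and is
$\omega_k$ for $l=i$. So in the same sum the coefficient of $B^iw$ is $0$ for
$i\ge j$ and is $s\omega_k$ for $i=j-1$. Modulo $D_{j-1}$, the sum is therefore
$s\omega_kB^{j-1}w\equiv\omega_kv$.
\end{proof}

\subsection{Existence of Canonical forms}

\subsubsection{Non-degenerate cases}

\begin{proposition}[The canonical origin]\label{prop:origin}
A CT of index $k\ge0$ satisfies $A^kw=0$ for exactly one choice of origin. At
that origin, for $0\le i,j<k$,
\begin{equation}\label{eq:skew}
\bp{A^iw,A^jw}=
\begin{cases}\omega_k&\text{if } i+j=k-1,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
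If $k=0$, then by \eqref{eq:move} the condition on the new origin $v$ is
$w+mv=0$, which has exactly one solution. Let $k\ge1$. By
Lemma~\ref{lem:main}(a), the index, the number $\omega_k$ and the subspaces
$D_0,\dots,D_k$ are the same for all origins.

For existence, let $A$ always denote the parameter matrix at the current origin.
Move the origin by $-A^kw/\omega_k$. By (b), we then have $A^kw\in D_k$. Whenever
$A^kw\in D_j$ with $1\le j\le k$, move the origin by $-A^kw/(2\omega_k)$. By (c),
we then have $A^kw\in D_{j-1}$. After $k$ such moves, $A^kw\in D_0=\{0\}$.

For uniqueness, suppose that $A^kw=0$ and $L_v^kw=0$. Then $v\in D_k$ by (b), and
$v\in D_j$ implies $v\in D_{j-1}$ by (c). Hence $v=0$.

Finally, $\bp{A^iw,A^jw}=\bp{w,A^{i+j}w}=\omega_{i+j+1}$. This vanishes for
$i+j<k-1$ by the definition of the index, and for $i+j\ge k$ because $A^kw=0$.
\end{proof}

In particular, at the canonical origin $D=D_k$ is non-degenerate and
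$A$-invariant, and it has the basis $w,\dots,A^{k-1}w$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Geometric equivalence is generated by four operations. On a CT of index $k$ they
affect $\omega_0,\dots,\omega_k$ as follows.
\begin{itemize}
\item A linear isometry $T$ sends $(A,w,m)$ to $(TAT^{-1},Tw,m)$ and so preserves
them.
\item A translation preserves them, by \eqref{eq:move} if $k=0$ and by
Lemma~\ref{lem:main}(a) if $k\ge1$.
\item Adding $bG$ replaces $A$ by $A+bI$. This adds to each $\omega_j$ a linear
combination of the earlier ones, and so preserves them.
\item Multiplication by $a$ replaces $\omega_j$ by $a^{j+1}\omega_j$.
\end{itemize}
Thus non-degeneracy, $k$ and $\varepsilon$ are invariants. Since the operations
are invertible, degeneracy is invariant as well. A degenerate CT has $m=0$, so
for it the condition $w=0$ is also invariant. The five conditions in parentheses
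therefore divide the CTs into disjoint invariant classes. Each listed form
belongs to the class stated for it: the central form has $\omega_0=1$, and an
axial form has $\omega_0=0$ and $\omega_j=\bp{e_1,e_j}$ for $1\le j\le k$. Hence
at most one type is possible.

If $\tilde L$ is degenerate, take $a=1$; there is nothing more to prove.
Otherwise the definition of $\varepsilon$ allows us to choose a real $a$ with
$a^{k+1}\omega_k=\varepsilon$. Write $L=a\tilde L$ at its canonical origin. If
$k=0$, its data are $(A,0,1)$, which is the central form. If $k\ge1$, its data
are $(A,e_1,0)$ with $e_1=aw$. Put $e_i=A^{i-1}e_1$. Then $Ae_k=A^ke_1=0$, and
\eqref{eq:skew} says that $e_1,\dots,e_k$ is skew-normal of sign $\varepsilon$.
\end{proof}

\begin{remark}
The canonical origin is the only critical point of the function $\tr L^{k+1}$.
Indeed, whichever point is taken as the origin, the derivative of this function
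there in the direction $v$ is
\[
(k+1)\tr\bigl(A^k(w\otimes v^\flat+v\otimes w^\flat)\bigr)=2(k+1)\bp{A^kw,v}.
\]
\end{remark}

The next two propositions are not needed for Theorems~\ref{thm:main}
and~\ref{thm:equiv}. They recover and extend the remarks which accompany the
theorem in \cite{RM14b}.

\paragraph{Transformation to Canonical form.}
In \cite{RM14b} the required translation is defined recursively and its first
four coefficients are listed. All the coefficients come from a single series.

\begin{proposition}\label{prop:formula}
Let $L$ have index $k$, and let $(A,w,m)$ be its data at an arbitrary origin.
Define $f$ and $c_0=1,c_1,c_2,\dots$ by the formal power series
\[
f(t)=\sum_{j\ge0}\frac{\omega_{k+j}}{\omega_k}\,t^j,\qquad
f(t)^{-1/2}=\sum_{j\ge0}c_jt^j .
\]
Then the canonical origin is the point
\[
o=-\frac1{\omega_k}\sum_{j=0}^kc_jA^{k-j}w .
\]
\end{proposition}

\begin{proof}
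For $k=0$ this is $o=-w/m$. For $k\ge1$ let $B=L_o$, so that $B^kw=0$, and put
\[
y=(I-tB)^{-1}w=\sum_{j<k}t^jB^jw,\qquad \gamma=1+t\bp{o,y},\qquad R=(I-tA)^{-1}.
\]
By Lemma~\ref{lem:main}(a), $t\bp{w,y}=\omega_kt^k$. Hence
$(I-tA)y=w+t(B-A)y=\gamma w+\omega_kt^ko$, that is,
\begin{equation}\label{eq:series}
y=\gamma Rw+\omega_kt^kRo .
\end{equation}
Let $h=t\bp{o,Rw}=t\bp{w,Ro}$, and note that $t\bp{w,Rw}=\omega_kt^kf$. Pairing
\eqref{eq:series} with $tw$ and dividing by $\omega_kt^k$ gives $1-h=\gamma f$.
Pairing it with $to$ gives $\gamma(1-h)\equiv1\pmod{t^{k+1}}$. Thus
$\gamma^2f\equiv1$, and since $\gamma(0)=1$ we get
$\gamma\equiv f^{-1/2}\pmod{t^{k+1}}$. The coefficient of $t^k$ in
\eqref{eq:series} now reads $0=\sum_{j=0}^kc_jA^{k-j}w+\omega_ko$.
\end{proof}

The translation $r\mapsto r-o$ carries the canonical origin to $0$. For $k=0$ and
$k=1$ we find, in agreement with \cite{RM14b},
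\[
-o=\frac{w}{\omega_0}\qquad\text{and}\qquad
-o=\frac1{\omega_1}\Bigl(Aw-\frac{\omega_2}{2\omega_1}w\Bigr).
\]

\subsubsection{Degenerate cases}

A CT is called \emph{orthogonal} if it is diagonalizable over $\R$ at each point
of some non-empty open set. These are the CTs used in separation of variables.
The following fact is established in \cite{RM14b} for Euclidean and Minkowski
space.

\begin{proposition}\label{prop:degen}
In any signature, a degenerate null axial CT is not orthogonal.
\end{proposition}

\begin{proof}
Suppose $L$ is diagonalizable over $\R$ on a non-empty open set. Place the origin
at a point of this set where the number of distinct eigenvalues is largest. No
eigenvalue splits near this point, so the eigenvalues and the projections onto
the eigenspaces are smooth there.

The eigenspaces of $A$ are mutually orthogonal and non-degenerate. Choose one,
$E$, in which $w$ has a non-zero component $x$. Then $x=q(A)w$ for a polynomial
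$q$, so $\bp{x,x}=0$ by \eqref{eq:gram} and degeneracy. Hence $E$ contains a null
vector $y$ with $\bp{w,y}=\bp{x,y}=1$. Using the smooth projection, extend $y$ to
a local vector field $Y$ with $LY=\lambda Y$. Differentiate this equation at the
origin in the direction $x$, and pair the result with $y$. The terms containing
$\nabla_xY$ cancel because $A$ is self-adjoint. We are left with
\[
2=\bp{y,(w\otimes x^\flat+x\otimes w^\flat)y}=(\nabla_x\lambda)\bp{y,y}=0,
\]
a contradiction.
\end{proof}

\subsection{Uniqueness of Canonical Forms}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
We have seen that isometries preserve the index and $\omega_k$. So in both
directions we may assume that $L'$ has index $k$ and that $\omega'_k=\omega_k$.
In particular $m'=m$. After translating each tensor, we may also assume that both
canonical origins are at $0$.

Suppose $L'=T_*L$. The data of $L'$ at the point $T(0)$ are the images of
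$(A,w,m)$ under the linear part of $T$, so $T(0)$ is a canonical origin of $L'$.
By Proposition~\ref{prop:origin}, $T(0)=0$. Thus $T$ is linear, $w'=Tw$ and
$A'=TAT^{-1}$. It follows that $TD=D'$, and we can take $Q=T|_{D^\perp}$.

Conversely, given $Q$, extend it to a linear map $T$ on
$\eunn=D\oplus D^\perp$ by setting $TA^jw=(A')^jw'$ for $0\le j<k$. By
\eqref{eq:skew}, $T$ is an isometry. Since $A^kw=0=(A')^kw'$, we have $TA=A'T$
and $Tw=w'$. Hence $T_*L=L'$.
\end{proof}

\section{Conclusion}

We have derived the canonical forms of concircular tensors in $\eunn$, and the
criterion for isometric equivalence of the non-degenerate ones, from the fact
that the equation $A^kw=0$ selects a single origin. No restriction was placed on
the signature, the index or the Jordan type of $A$. The forms obtained are those
of \cite{RM14b}, so the constructions of separable coordinates and warped
products given there, which we have not revisited, apply to them unchanged.

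\end{document}
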